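\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{The Exact Duration of Information Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Suppose that $n$ traders each observe one bit and repeatedly bid their
expectations of a weighted threshold function of the bits, learning only the
price, which is the average bid. Feigenbaum, Fortnow, Pennock and Sami showed
that $n$ rounds always reveal the value of the function, and that $n/2$ rounds
may be needed. We close this gap: for every $n\geq3$ the worst case is
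\emph{exactly} $n$ rounds, and it occurs with integer weights of absolute value
at most $3$. With $k$ possible signals per trader the worst case is exactly
$n(k-1)$.

We also show that the delay need not be confined to unlikely states. There are
markets in which, with probability at least $1-\varepsilon$, all bids stay
within $\varepsilon$ of $1/2$ for $n-O(\log(n/\varepsilon))$ rounds. Thus the
largest \emph{expected} duration is $n-O(\log n)$. For $\varepsilon\leq1/n$,
the logarithmic term in the statement about bids is best possible up to a
factor of order $\log\log(1/\varepsilon)$.

\textbf{JEL Classification}: D47, D82, D83, G14.

\textbf{Keywords}: information market, common knowledge, threshold function,
price, convergence time.

\section{Introduction}

A price is a single number, and it may have to be announced many times before
it conveys what the traders jointly know. In this paper we determine how many
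times, for the model of Feigenbaum, Fortnow, Pennock and Sami \cite{FPPS}.

The traders share a prior, and each of them observes a private signal. A
security pays $1$ or $0$ according as a sum of scores, one for each signal, does
or does not reach a threshold. In every round each trader bids the conditional
expectation of the payoff, the average bid is announced as the price, and
everybody updates. We call the number of prices needed to make the payoff
common knowledge the \emph{duration} of the market. For $n$ traders with binary
signals, the worst-case duration was placed between $n/2$ and $n$ in
\cite{FPPS}. To our knowledge this gap has remained open.

Our first result is that the upper bound is attained for every $n\geq3$, and
that its analogue is attained for signal sets of any common size. We then show
that large weights are not responsible: the bound is attained by a weighted
vote in which every weight has absolute value $1$, $2$ or $3$.

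A worst-case bound leaves room for a market that is slow only in freak states,
or whose price is nearly right long before it is exactly right. Our next result
rules out any general guarantee of either kind. A market can spend all but
logarithmically many of its possible rounds with every trader almost completely
ignorant of the payoff, and it can do so with probability close to one.
Finally we show that a loss of almost this order is unavoidable.

The lower bounds rest on one device. Given a market, we offer one trader an
additional signal, and we weight the new states so that they exactly offset the
information of all the other traders. The required weights solve a linear
system of balance equations. The first price then does nothing except rule the
new signal in or out, and in the latter case the original market begins, one
round late.

\subsection{Related Literature}

Geanakoplos and Polemarchakis \cite{GP} turned Aumann's agreement theorem
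\cite{Aumann} into a process in which two agents exchange posteriors, and showed
that it can last arbitrarily long. McKelvey and Page \cite{MP} replaced the
posteriors by a public statistic, such as a price; see also \cite{BB} and
\cite{NBGMP}. In \cite{FPPS} the statistic is the price of a Shapley--Shubik
trading post \cite{SS}. That paper shows that the weighted threshold functions
are the Boolean securities whose value is revealed under every prior, and it
proves the two bounds on duration quoted above. Its lower bound uses the carry
bit of the sum of two binary numbers. Our Proposition \ref{upper} is its upper
bound, with the same dimension argument, written for arbitrary finite signal
sets. The contribution of the present paper is Theorems \ref{exact},
\ref{small}, \ref{typical} and \ref{limit}.

The idea of building a dialogue backwards, by adding states which are discarded
at the first announcement, appears in the work on two-person Bayesian dialogues
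\cite{Pol}, \cite{DLS}. There the state space and the partitions may be chosen
freely. Here each additional round has to be paid for with a single signal of a
single trader, and the security has to remain a threshold function. We also use
two standard tools of threshold logic: the determinant bound on weights
\cite{Muroga}, and the observation that a threshold function must be correlated
with one of its inputs \cite{HMPST}.

Ostrovsky \cite{Ostrovsky} studies whether information is aggregated in the
limit when the traders are strategic. Aaronson \cite{Aaronson} shows that two
Bayesians can reach approximate \emph{agreement} in a time independent of the
size of their information. Theorem \ref{typical} is consistent with this: our
traders nearly agree from the start, and what takes long is for them to be right.

\section{Information Markets}

Let $X=X_{1}\times\cdots\times X_{n}$ be a product of nonempty finite sets. We
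call a function on $X$ \emph{additive} if it has the form
$g(x)=\sum_{i}g_{i}(x_{i})$. For a measure $\nu$ on $X$ we write $|\nu|$ for its
total mass and $\nu_{i}(a)$ for the mass of $\{x:x_{i}=a\}$.

\begin{definition}
A \emph{market} consists of

\begin{enumerate}
\item a finite \emph{signal set} $X_{i}$ for each trader $i=1,\ldots,n$;

\item a non-negative measure $\nu$ on $X$, with $\nu_{i}(a)>0$ for all $i$ and
all $a\in X_{i}$;

\item a \emph{threshold security} $f:X\rightarrow\{0,1\}$, which means that for
some additive $\sigma$ we have $f(x)=1$ if and only if $\sigma(x)\geq0$.
\end{enumerate}
\end{definition}

The common prior is $\nu/|\nu|$; it will be convenient not to normalize $\nu$. A
\emph{state} is a point of the support of $\nu$, and the market has \emph{full
support} if every point of $X$ is a state. The \emph{dimension} of the market is
\[
D=\sum\nolimits_{i}\left(|X_{i}|-1\right).
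\]
In the \emph{binary} case $X_{i}=\{0,1\}$ considered in \cite{FPPS}, we have
$D=n$ and $f$ is a weighted threshold function in the usual sense.

\subsection{Bids and Prices}

Suppose it is public knowledge that the state lies in $S$. At $x\in S$ the bid
of trader $i$ and the price are
\[
b_{i}^{S}(x_{i})=\mathbb{E}\left[f\mid S,\ x_{i}\right],\qquad
p^{S}(x)=\frac{1}{n}\sum\nolimits_{i}b_{i}^{S}(x_{i}).
\]
Let $S_{0}(x)$ be the set of all states. In round $t\geq1$ the bids and the
price are formed from $S=S_{t-1}(x)$, and the announcement of the price reduces
this set to
\[
S_{t}(x)=\left\{y\in S:p^{S}(y)=p^{S}(x)\right\}.
\]
For each $t$, the sets $S_{t}(x)$ partition the states.

\begin{definition}
The \emph{duration} $T(x)$ at the state $x$ is the least $t\geq0$ such that $f$
is constant on $S_{t}(x)$.
\end{definition}

Thus the first $T(x)$ prices make $f(x)$ common knowledge, and every later price
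equals $f(x)$.

\begin{proposition}
[\cite{FPPS}]\label{upper} In every market, $T(x)\leq D$ at every state $x$.
\end{proposition}

We recall the proof in section \ref{sec:limit}, where its ingredients are needed
again.

\subsection{Comments on the Model}

As in \cite{FPPS}, the traders bid truthfully and they observe the price
exactly. The priors in our lower bounds are chosen so that certain prices
coincide, and we make no claim about perturbations of these priors.

We allow a trader to have just one signal. Such a trader bids
$\mathbb{E}[f\mid S]$ throughout $S$, and so has no effect on the sets
$S_{t}(x)$. Traders of this kind serve as placeholders in our constructions.

\section{The Worst Case}

\begin{theorem}
\label{exact} For all $n\geq3$ and $k\geq2$ there is a market with full support,
$n$ traders and $k$ signals per trader, which has a state $x$ with
\[
T(x)=n(k-1).
\]
If $n\geq4$, then each of the first $n(k-1)$ prices at $x$ differs from $f(x)$.
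\end{theorem}

Together with Proposition \ref{upper}, this determines the worst case exactly.

\begin{corollary}
For $n\geq3$, the largest duration of a binary market with $n$ traders is $n$.
\end{corollary}

The proof of Theorem \ref{exact} uses rapidly growing weights, as does the carry
bit of \cite{FPPS}. They can be avoided if we do not insist on full support.

\begin{theorem}
\label{small} Let $n\geq3$ and let $f$ be the security on $\{0,1\}^{n}$ which
pays $1$ if and only if
\[
x_{1}+2x_{2}-2x_{3}+3\sum_{i=4}^{n}(-1)^{i}x_{i}\geq1.
\]
Then there are a prior and a state $x$ with $T(x)=n$.
\end{theorem}

\section{The Typical Case}

Let $0<\varepsilon<1/2$. We say that a round is $\varepsilon$\emph{-idle} at a
state if all the bids made there in that round lie within $\varepsilon$ of
$1/2$. The price in such a round misses the payoff by at least
$1/2-\varepsilon$.

\begin{theorem}
\label{typical} Let $k\geq2$, $D=n(k-1)$ and
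$r=\lceil\log_{2}(D/\varepsilon)\rceil+3$, and suppose $n>2r$. There is a market
with full support, $n$ traders and $k$ signals per trader in which, with prior
probability at least $1-\varepsilon$, the first $D-2r$ rounds are all
$\varepsilon$-idle.
\end{theorem}

If round $t$ is $\varepsilon$-idle at $x$, then $f$ is not constant on
$S_{t-1}(x)$, and so $T(x)\geq t$. Taking $k=2$ and $\varepsilon=1/n$ we obtain
the following.

\begin{corollary}
For all large $n$ there is a binary market with $n$ traders whose expected
duration is at least $n-4\log_{2}n-9$.
\end{corollary}

Our last theorem says that the final rounds cannot be idle with high probability.

\begin{theorem}
\label{limit} In a market of dimension $D$, suppose that round $t$ is
$\varepsilon$-idle with prior probability at least $1-\varepsilon$. Then
$q=D+2-t$ satisfies
\[
q\geq2\qquad\text{and}\qquad q^{1+q/2}\geq\frac{1}{3\varepsilon}.
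\]
\end{theorem}

For small $\varepsilon$ this forces $D-t$ to be at least of order
$\log(1/\varepsilon)/\log\log(1/\varepsilon)$. By comparison, if
$\varepsilon\leq1/D$ then the loss $2r$ in Theorem \ref{typical} is of order
$\log(1/\varepsilon)$.

\section{Proof of Theorem \ref{exact}}

We write $b_{i}(a)$ for the \emph{opening bid} of trader $i$ with signal $a$,
\textit{i.e.} the bid in round $1$, and we call $\mu=\mathbb{E}[f]$ the
\emph{mean} of the market. For every $i$ we have
\begin{equation}
\sum\nolimits_{a}\nu_{i}(a)b_{i}(a)=\mu|\nu|. \label{mean}
\end{equation}
Trader $j$ is \emph{silent} if $b_{j}$ is constant, in which case $b_{j}=\mu$.

Fix a market $M$ with $n\geq2$ and $0<\mu<1$, a silent trader $j$, a payoff
$c\in\{0,1\}$ and a number $m\in(0,1)$. A non-zero, non-negative measure $\rho$
on $X_{-j}=\prod_{i\neq j}X_{i}$ is \emph{balancing} if
\begin{equation}
\rho_{i}(a)=\nu_{i}(a)\,\frac{m-b_{i}(a)}{c-m}\qquad\text{for all }i\neq j
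\text{ and }a\in X_{i}. \label{balance}
\end{equation}
Given such a $\rho$, we form a market $M^{+}$ by adding a new signal $\ast$ to
$X_{j}$. On $X$ we keep $\nu$ and $f$. On the new slice $\{x_{j}=\ast\}$ we
place the measure $\rho$ and we set $f=c$. This is again a threshold security,
since the score $\sigma_{j}(\ast)$ may be taken very large if $c=1$, and very
negative if $c=0$. Let $\nu^{+}$ denote the measure of $M^{+}$.

\begin{lemma}
\label{delay} The market $M^{+}$ has the following properties.

\begin{enumerate}
\item Every trader $i\neq j$ is silent, with opening bid $m$. In particular the
mean of $M^{+}$ is $m$.

\item The opening bid of $j$ is $\mu$ at the old signals and $c$ at $\ast$.

\item At every state $x$ of $M$, the bids in round $t+1$ of $M^{+}$ are those in
round $t$ of $M$, and the duration of $M^{+}$ is $T(x)+1$.

\item $|\nu|/|\nu^{+}|=(c-m)/(c-\mu)$.
\end{enumerate}
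\end{lemma}

\begin{proof}
For $i\neq j$ the new opening bid at $a$ is
\[
\frac{\nu_{i}(a)b_{i}(a)+\rho_{i}(a)c}{\nu_{i}(a)+\rho_{i}(a)},
\]
which equals $m$ by (\ref{balance}). An old signal of $j$ excludes all the new
states, and the signal $\ast$ implies $f=c$. This proves the first two parts.

Since $\mu\neq c$, the first price of $M^{+}$ takes one value on the old states
and a different value on the new ones. At an old state the public information
after round $1$ is therefore exactly the set of states of $M$, on which the
measure and the security are unchanged. Moreover $f$ is not constant on this
set. The third part follows.

Finally, summing (\ref{balance}) over $a$ and using (\ref{mean}) gives
\begin{equation}
|\rho|=|\nu|\,\frac{m-\mu}{c-m}, \label{total}
\end{equation}
which yields the last part.
\end{proof}

\begin{lemma}
\label{product} Suppose that $m$ lies strictly between $c$ and each opening bid
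of $M$. Then there is a balancing measure which is positive on all of $X_{-j}$.
\end{lemma}

\begin{proof}
Let $h_{i}(a)$ be the right side of (\ref{balance}), which is positive by
hypothesis. By (\ref{mean}), the sum $H=\sum_{a}h_{i}(a)$ is the right side of
(\ref{total}), and so does not depend on $i$. We may therefore take
$\rho(y)=H\prod_{i\neq j}\left(h_{i}(y_{i})/H\right)$.
\end{proof}

The market $M^{+}$ has an opening bid equal to $c$, so Lemma \ref{product}
cannot be applied to it with the same $c$. It can be applied with $1-c$, and this
allows us to iterate.

\begin{proposition}
\label{iterate} Let $0<\delta_{0}<\delta<1/2$, and let $M_{0}$ be a market with
$n\geq2$ and full support whose opening bids all lie within $\delta_{0}$ of
$1/2$. Let $j_{1},\ldots,j_{N}$ be a list of traders such that $j_{1}$ is silent
in $M_{0}$ and consecutive entries are distinct. Then there is a market $M_{N}$
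with full support, having one additional signal for each entry of the list, such
that

\begin{enumerate}
\item at every state of $M_{0}$, the first $N$ rounds of $M_{N}$ are
$\delta$-idle, the subsequent rounds are those of $M_{0}$, and the duration is
increased by $N$;

\item the states of $M_{0}$ have total probability at least $1-4\delta N$ in
$M_{N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta_{0}<\delta_{1}<\cdots<\delta_{N}<\delta$, and put
\[
(c_{s},m_{s})=
\begin{cases}
\left(1,\ \frac{1}{2}+\delta_{s}\right) & \text{if }s\geq1\text{ is odd,}\\
\left(0,\ \frac{1}{2}-\delta_{s}\right) & \text{if }s\geq2\text{ is even.}
\end{cases}
\]
Let $m_{0}$ be the mean of $M_{0}$, which is within $\delta_{0}$ of $1/2$ by
(\ref{mean}). We obtain $M_{s}$ from $M_{s-1}$ by applying Lemmas \ref{product}
and \ref{delay} with $j_{s}$, $c_{s}$ and $m_{s}$.

For $s=1$ their hypotheses hold by assumption. For $s\geq2$, trader $j_{s}$ is
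silent in $M_{s-1}$ because $j_{s}\neq j_{s-1}$. The opening bids of $M_{s-1}$
are $m_{s-1}$, $m_{s-2}$ and $c_{s-1}$. The first two are within
$\delta_{s-1}<\delta_{s}$ of $1/2$, and the third is $1-c_{s}$. Hence $m_{s}$
lies strictly between $c_{s}$ and each of them, as required.

At a state of $M_{0}$, the bids in round $N+1-s$ of $M_{N}$ are $m_{s}$ and
$m_{s-1}$, so the first assertion follows from Lemma \ref{delay}. By the same
lemma, the states of $M_{s-1}$ have probability
\[
\frac{c_{s}-m_{s}}{c_{s}-m_{s-1}}\geq\frac{1-2\delta}{1+2\delta}\geq1-4\delta
\]
in $M_{s}$. A product of $N$ probabilities, each at least $1-4\delta$, is at
least $1-4\delta N$.
\end{proof}

Each step adds one to the dimension and one to the duration. It remains to find
a starting point at which the two are equal.

\begin{lemma}
\label{seed} Consider the binary market with three traders, score
$\sigma(x)=x_{1}+2x_{2}-2x_{3}-1$, and the following measure:
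\[
\begin{tabular}
[c]{|c|c|c|c|c|c|c|c|c|}\hline
$x_{1}x_{2}x_{3}$ & $000$ & $100$ & $011$ & $111$ & $010$ & $110$ & $001$ &
$101$\\\hline
$\nu$ & $88$ & $56$ & $1$ & $8$ & $360$ & $36$ & $37$ & $35$\\\hline
$f$ & $0$ & $1$ & $0$ & $1$ & $1$ & $1$ & $0$ & $0$\\\hline
\end{tabular}
\]
Its opening bids lie in $(0,1)$, trader $1$ is silent, and $T(100)=3$.
\end{lemma}

\begin{proof}
Trader $1$ opens with $b_{1}(0)=360/486$ and $b_{1}(1)=100/135$, both of which
equal $20/27$. The other opening bids are
\[
b_{2}(0)=\frac{105}{405},\quad b_{2}(1)=\frac{404}{405},\quad
b_{3}(0)=\frac{339}{405},\quad b_{3}(1)=\frac{40}{405}.
\]
So $405(b_{2}+b_{3})$ is $444$ when $x_{2}=x_{3}$, and is $743$ or $145$
otherwise. Hence
\[
S_{1}(100)=\{000,100,011,111\}.
\]
On this set $f=x_{1}$. In round $2$ trader $1$ therefore bids $x_{1}$, while
traders $2$ and $3$ both bid $7/18$ if their common signal is $0$, and $8/9$ if
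it is $1$. At the four states, in the order listed, the bids sum to
\[
\frac{7}{9},\qquad\frac{16}{9},\qquad\frac{16}{9},\qquad\frac{25}{9}.
\]
Thus $S_{2}(100)=\{100,011\}$, and $f$ is not constant on this set. In round $3$
every trader can tell the two states apart, and the price is $f$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{exact}]Let $M_{0}$ be the market of Lemma \ref{seed},
together with traders $4,\ldots,n$ who have one signal each. Apply Proposition
\ref{iterate}, with $\delta_{0}$ close enough to $1/2$, to the list
$4,\ldots,n$ followed by $k-2$ copies of $1,\ldots,n$. Consecutive entries are
distinct. Unless the list is empty, its first entry is $4$ or $1$, and this
trader is silent.

In the resulting market each trader has $k$ signals. The list has length
$N=n-3+n(k-2)$, so the duration at the state $100$ of $M_{0}$ is $N+3=n(k-1)$.

In the first $N$ rounds at this state all bids lie in $(0,1)$. In each of the
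next three rounds $f$ is not constant on the public set, while the signal of
trader $4$, if there is such a trader, is constant on it. Hence for $n\geq4$
some bid lies in $(0,1)$ in each of the first $N+3$ rounds, and so does the
price.
\end{proof}

\section{Proof of Theorem \ref{small}}

We again introduce one signal at a time, but we now place the balancing measure
only on points whose score is close to the threshold. Note that trading depends
only on the values of $f$ at states. So Lemma \ref{delay} remains valid if $f=c$
merely on the support of $\rho$, rather than on the whole slice.

\begin{lemma}
\label{span} Let $M$ be a market with $0<\mu<1$ in which the first $l$ traders
have signal set $\{0,1\}$ and the others, among them $j$, have signal set
$\{0\}$. Let $c\in\{0,1\}$, and suppose that the set $A$ of states with $f=1-c$
affinely spans $\mathbb{R}^{l}$. Then for all $m\in(0,1)$ close enough to $c$
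there is a balancing measure with support exactly $A$.
\end{lemma}

\begin{proof}
We identify both $X$ and $X_{-j}$ with $\{0,1\}^{l}$. The one-trader marginals
of a signed measure $\alpha$ on this cube are determined by the vector
\[
L\alpha=\sum\nolimits_{y}\alpha(y)\,(1,y)\in\mathbb{R}^{l+1}.
\]
By hypothesis the restriction of $L$ to $\mathbb{R}^{A}$ is surjective, and
hence it maps the open cone of strictly positive measures on $A$ onto an open
set.

Put $\beta_{m}(y)=(2c-1)\left(m-f(y)\right)\nu(y)$. As $m\rightarrow c$, this
signed measure tends to the restriction of $\nu$ to $A$, which lies in that
cone. So for $m$ close to $c$ there is a strictly positive measure $\alpha$ on
$A$ with $L\alpha=L\beta_{m}$. Its marginals are
\[
\alpha_{i}(a)=(2c-1)\,\nu_{i}(a)\left(m-b_{i}(a)\right).
\]
Since $c-m$ has the sign of $2c-1$, the measure $\rho=\alpha/|c-m|$ satisfies
(\ref{balance}).
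\end{proof}

\begin{proof}
[Proof of Theorem \ref{small}]Let
\[
\sigma(x)=x_{1}+2x_{2}-2x_{3}+3\sum\nolimits_{i\geq4}(-1)^{i}x_{i}-1,
\]
and let $c_{i}$ be $1$ for even $i$ and $0$ for odd $i$. For $l=3,\ldots,n$ we
construct a market with score $\sigma$, in which the first $l$ traders have
signal set $\{0,1\}$ and the others have signal set $\{0\}$, such that

\begin{enumerate}
\item some state has duration $l$;

\item $-3\leq\sigma\leq2$ at every state;

\item the states with $f=c_{l}$ affinely span $\mathbb{R}^{l}$.
\end{enumerate}

For $l=3$ we take the market of Lemma \ref{seed}. Its states with $f=0$ are
$001$ and the three neighbors $000$, $011$, $101$ of this point, so they span.

Suppose that the market has been constructed for some $l<n$. Its mean lies in
$(0,1)$ by the first property. Let $A$ be the set of its states with
$f=c_{l}=1-c_{l+1}$. By Lemma \ref{span} there is a balancing measure with
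support $A$ for $j=l+1$ and $c=c_{l+1}$. We name the new signal $1$, so that the
new states form the set $A\times\{1\}$.

If $c_{l+1}=1$, then $-3\leq\sigma\leq-1$ on $A$ and the new signal adds $3$ to
the score. If $c_{l+1}=0$, then $0\leq\sigma\leq2$ on $A$ and the new signal
subtracts $3$. In both cases the second property persists, and $f=c_{l+1}$ at
every new state. Lemma \ref{delay} now gives the first property for $l+1$. The
new states affinely span the hyperplane $x_{l+1}=1$, and there is an old state
with $f=c_{l+1}$, which lies off this hyperplane. This gives the third property
and completes the induction.
\end{proof}

\section{Proof of Theorem \ref{typical}}

By Proposition \ref{iterate}, little probability is spent on the new signals if
the opening bids of $M_{0}$ are close to $1/2$. Comparing two nearly equal
numbers achieves this with few traders.

\begin{lemma}
\label{compare} For every $r\geq1$ there is a binary market with $2r$ traders
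and full support whose opening bids all lie within $2^{-r}$ of $1/2$.
\end{lemma}

\begin{proof}
Regard the signals as the binary digits of two integers
$u,v\in\{0,\ldots,2^{r}-1\}$. The score $\sigma=u-v$ is additive. Define
\[
\nu(u,v)=
\begin{cases}
4^{-r}+1 & \text{if }v=u\text{ or }v=u+1,\\
4^{-r} & \text{otherwise.}
\end{cases}
\]
Fix one digit of $u$ or of $v$, and a value for it. Among the points with this
value there are $2^{r-1}$ with $v=u$, at which $f=1$. There are $2^{r-1}$ or
$2^{r-1}-1$ with $v=u+1$, at which $f=0$. The terms $4^{-r}$ contribute $1/2$ in
all. So the masses $Q_{1}$ and $Q_{0}$ of those points at which $f=1$ and $f=0$,
respectively, satisfy $|Q_{1}-Q_{0}|\leq3/2$ and $Q_{1}+Q_{0}\geq2^{r}-1/2$. The
corresponding bid differs from $1/2$ by
\[
\frac{|Q_{1}-Q_{0}|}{2(Q_{1}+Q_{0})}\leq\frac{3}{4\cdot2^{r}-2}\leq2^{-r}.
\]
\end{proof}

\begin{proof}
[Proof of Theorem \ref{typical}]Let $M_{0}$ be the market of Lemma
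\ref{compare}, together with traders $2r+1,\ldots,n$ who have one signal each.
These traders are silent, and by (\ref{mean}) their bids also lie within
$2^{-r}$ of $1/2$. Apply Proposition \ref{iterate}, with $\delta_{0}=2^{-r}$ and
$\delta=2^{1-r}$, to the list $2r+1,\ldots,n$ followed by $k-2$ copies of
$1,\ldots,n$. Every trader ends up with $k$ signals, and the list has length
$N=D-2r$. By the choice of $r$ we have $\delta\leq\varepsilon$ and
$4\delta N\leq2^{3-r}D\leq\varepsilon$, which proves the theorem.
\end{proof}

\begin{remark}
In Lemma \ref{delay} only trader $j$ has a non-constant opening bid. Hence
Theorem \ref{typical} holds, with the same market, if the price is replaced by
any statistic which is strictly increasing in each bid. It holds even if all the
bids are made public.
\end{remark}

\section{Proof of Theorem \ref{limit}}\label{sec:limit}

For a nonempty set $S$ of states, let $V(S)$ be the vector space of restrictions
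to $S$ of additive functions. It is spanned by the indicators of the events
$\{x_{i}=a\}$, and its dimension is at most $D+1$. The following lemma is the
argument of \cite{FPPS}; the covariance identity in it is familiar from the
literature on common knowledge of aggregates \cite{BB}, \cite{NBGMP}.

\begin{lemma}
\label{dimension} If $f$ is not constant on $S_{t}(x)$, then
\[
2\leq\dim V(S_{t}(x))\leq D+1-t.
\]
\end{lemma}

\begin{proof}
Suppose that $f$ is not constant on $S$, and take all expectations conditionally
on $S$. Then $V(S)$ contains the constants and the non-constant function
$\sigma$, so its dimension is at least $2$. Since $\sigma\geq0$ where $f=1$ and
$\sigma<0$ where $f=0$, we have
\[
0<\operatorname{Cov}(f,\sigma)=\sum\nolimits_{i}\operatorname{Cov}\left(
b_{i}^{S},\sigma_{i}\right).
\]
So some $b_{i}^{S}$ is not constant, and therefore
\[
\operatorname{Cov}\left(f,p^{S}\right)=\frac{1}{n}\sum\nolimits_{i}
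\operatorname{Var}\left(b_{i}^{S}\right)>0.
\]
Thus $p^{S}$ is a non-constant element of $V(S)$. If $S^{\prime}$ is the level
set on which $p^{S}=\pi$, then the restriction map $V(S)\rightarrow
V(S^{\prime})$ is onto and has the non-zero function $p^{S}-\pi$ in its kernel.
Hence $\dim V(S^{\prime})<\dim V(S)$. We apply this to
$S=S_{0}(x),\ldots,S_{t-1}(x)$, each of which contains $S_{t}(x)$.
\end{proof}

Taking $t=D$ in the lemma gives Proposition \ref{upper}.

\begin{proof}
[Proof of Theorem \ref{limit}]The sets $S_{t-1}(x)$ partition the states. So
there is one of them, say $S$, conditionally on which round $t$ is
$\varepsilon$-idle with probability at least $1-\varepsilon$. We take
expectations conditionally on $S$. Since $\varepsilon<1/2$, the security is not
constant on $S$. By Lemma \ref{dimension}, the number $d=\dim V(S)$ satisfies
$2\leq d\leq q$.

Choose a basis $z_{1},\ldots,z_{d}$ of $V(S)$ consisting of indicators. If
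$z_{l}$ is the indicator of $\{x_{i}=a\}$, then
\begin{equation}
\left|\mathbb{E}\left[(2f-1)z_{l}\right]\right|
=\left|\mathbb{E}\left[(2b_{i}^{S}-1)z_{l}\right]\right|
\leq\mathbb{E}\left|2b_{i}^{S}-1\right|\leq3\varepsilon. \label{corr}
\end{equation}

Consider the polyhedron of all $w\in\mathbb{R}^{d}$ such that
\begin{equation}
\left(2f(y)-1\right)\sum\nolimits_{l}w_{l}z_{l}(y)\geq1\qquad\text{for all
}y\in S. \label{margin}
\end{equation}
It is nonempty, as one sees by adding a small positive constant to $\sigma$ and
rescaling. It contains no line, because the $z_{l}$ are linearly independent.
Hence it has a vertex $w$, which solves a nonsingular $d\times d$ system with
coefficients in $\{0,1\}$ and right sides $\pm1$. By Cramer's rule and Hadamard's
inequality, $|w_{l}|\leq d^{d/2}$ for all $l$. Taking expectations in
(\ref{margin}) and using (\ref{corr}), we conclude that
\[
1\leq3\varepsilon\,d^{1+d/2}\leq3\varepsilon\,q^{1+q/2}.
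\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson} S. Aaronson (2005). The complexity of agreement.
\emph{Proceedings of the 37th ACM Symposium on Theory of Computing}, 634--643.

\bibitem{Aumann} R. J. Aumann (1976). Agreeing to disagree. \emph{Annals of
Statistics} 4, 1236--1239.

\bibitem{BB} J. Bergin and A. Brandenburger (1990). A simple characterization of
stochastically monotone functions. \emph{Econometrica} 58, 1241--1243.

\bibitem{DLS} A. Di Tillio, E. Lehrer and D. Samet (2022). Monologues,
dialogues, and common priors. \emph{Theoretical Economics} 17, 587--615.

\bibitem{FPPS} J. Feigenbaum, L. Fortnow, D. M. Pennock and R. Sami (2005).
Computation in a distributed information market. \emph{Theoretical Computer
Science} 343, 114--132.

\bibitem{GP} J. Geanakoplos and H. Polemarchakis (1982). We can't disagree
forever. \emph{Journal of Economic Theory} 28, 192--200.

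\bibitem{HMPST} A. Hajnal, W. Maass, P. Pudl\'{a}k, M. Szegedy and G. Tur\'{a}n
(1993). Threshold circuits of bounded depth. \emph{Journal of Computer and
System Sciences} 46, 129--154.

\bibitem{MP} R. D. McKelvey and T. Page (1986). Common knowledge, consensus, and
aggregate information. \emph{Econometrica} 54, 109--127.

\bibitem{Muroga} S. Muroga (1971). \emph{Threshold Logic and Its Applications}.
Wiley, New York.

\bibitem{NBGMP} L. T. Nielsen, A. Brandenburger, J. Geanakoplos, R. McKelvey and
T. Page (1990). Common knowledge of an aggregate of expectations.
\emph{Econometrica} 58, 1235--1239.

\bibitem{Ostrovsky} M. Ostrovsky (2012). Information aggregation in dynamic
markets with strategic traders. \emph{Econometrica} 80, 2595--2647.

\bibitem{Pol} H. Polemarchakis (2016). Rational dialogs. Working paper,
University of Warwick.

\bibitem{SS} L. Shapley and M. Shubik (1977). Trade using one commodity as a
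means of payment. \emph{Journal of Political Economy} 85, 937--968.

\end{thebibliography}

\end{document}
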